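\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,top=3.5cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true, citecolor=blue, urlcolor=blue, linkcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Uniform stability of higher-order syzygy bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

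\begin{abstract}
On a smooth complex projective variety of dimension at least two, we prove that the kernel of the evaluation of $k$-jets of the $d$-th twist of a slope stable sheaf is slope stable, as soon as $d$ exceeds a fixed multiple of $k+1$. This establishes the analogue of a conjecture of Ein--Lazarsfeld in higher dimension and arbitrary rank, with a bound of optimal order in $k$. We also compute asymptotically the maximal degree of a subsheaf of any given rank.
\end{abstract}

\maketitle

\setlength{\parskip}{.1 in}

\section{Introduction}
Let $X$ be a smooth complex projective variety of dimension $n$ with an ample line bundle $L$, and let $E$ be a torsion-free sheaf on $X$. For $k\geq 0$, write $P^k(E)$ for the sheaf of principal parts of order $k$ of $E$. The \emph{syzygy} (or \emph{kernel}) \emph{sheaf of order $k$} of $E$ is defined by the exact sequence
\begin{equation}\label{eqn:R}
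0\to R^k(E)\to H^0(X,E)\otimes \cO_X\to P^k(E).
\end{equation}
If $E$ is locally free and its sections separate $k$-jets, then $R^k(E)$ is the vector bundle whose fibre at $x$ consists of the sections vanishing to order at least $k+1$ at $x$. Thus $R^0(E)$ is the usual syzygy bundle $M_E$. If $L$ embeds $X$ in $\PP=\PP(H^0(X,L)^\vee)$, then $R^1(L)^\vee\otimes L$ is the normal bundle $N_{X/\PP}$.

One expects $R^k(E)$ to be stable when $E$ is stable and sufficiently positive. For $k=0$ the main results are the following:
\begin{enumerate}[\rm (1)]
\item on a curve of genus $g\geq 2$, the bundle $M_E$ is stable if $E$ is stable of slope greater than $2g$ (see \cite{EL} in rank one and \cite{Bu} in general);
\item if $n\geq 2$ and $E$ has rank one, then $M_{E\otimes L^d}$ is slope stable for $d\gg0$. This was proved for surfaces and conjectured in general by Ein--Lazarsfeld--Mustopa \cite{ELM}. Caucci--Lahoz \cite{CL} treated abelian varieties, and Rekuski \cite{Re} settled the conjecture and asked for its extension to higher rank;
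\item on a surface, $M_{E\otimes L^d}$ is slope stable for $d\gg0$ if and only if $E$ is Gieseker stable, by recent work of Mondal \cite{Mo}.
\end{enumerate}

For $k\geq 1$, Ein and Lazarsfeld \cite{EL} conjectured that $R^k(L)$ is semistable for every line bundle of large degree on a curve, and proved it in genus one. After the partial results of Ein--Niu \cite{EN}, the conjecture has just been proved by Du--Sun \cite{DS}, with a bound on the degree of order $k^4$. In higher dimension little seems to be known. Normal bundles of Veronese varieties are slope semistable \cite{Sh}, and Caucci--Lahoz asked whether, on an abelian variety, $R^k(L^d)$ is semistable in the linear range $d\geq k+2$ \cite[Remark~1.4]{CL}.

We show that, in dimension at least two, stability holds in a linear range on every variety and in every rank.

\begin{theorem}\label{thm:main}
Let $(X,L)$ be a polarized smooth complex projective variety of dimension $n\geq 2$, and let $E$ be a torsion-free sheaf which is slope stable with respect to $L$. There is a constant $c=c(X,L,E)$ such that $R^k(E\otimes L^d)$ is slope stable with respect to $L$ for all $k\geq 0$ and all
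\[
d\geq c\,(k+1).
\]
\end{theorem}

For $k=0$ this answers Rekuski's question in every dimension, over $\mathbb C$. For $E=\cO_X$ it gives the statement asked for by Caucci--Lahoz up to a constant factor, which we do not compute, and without assuming that $X$ is abelian. For $k=1$ we get the following consequence.

\begin{corollary}
Let $P$ be any line bundle on $X$, with $n\geq2$. For $d\gg0$, the normal bundle of the embedding of $X$ defined by $|P\otimes L^d|$ is slope stable with respect to $L$.
\end{corollary}

\begin{remark}[The linear range]
The order of the bound cannot be improved. Indeed, a non-zero section of $E\otimes L^d$ has multiplicity $O(d)$ at a general point, so $R^k(E\otimes L^d)=0$ when $k/d$ is large. On an arbitrary curve $C$ of genus $g\geq 2$ no linear bound is known. By \cite[Theorem~3.7]{FM}, it would answer an open question of Nagata type on the nef cone of $C\times C$.
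\end{remark}

\begin{remark}[The hypotheses]
Gieseker stability of $E$ is necessary for the conclusion of Theorem~\ref{thm:main}, already for $k=0$ \cite[Proposition~4.4]{Mo}. We do not treat Gieseker stable sheaves that are not slope stable. Unlike \cite{Re} and \cite{Mo}, we use characteristic zero in an essential way.
\end{remark}

The method gives much more than the sign of a difference of slopes: it computes, to leading order, the maximal degree of a subsheaf of each rank. Consider the continuous function
\[
\psi(\xi):=\lfloor \xi\rfloor+(\xi-\lfloor \xi\rfloor)^{1/n},\qquad \xi\geq0.
\]

\begin{theorem}\label{thm:profile}
Let $(X,L)$ be as in Theorem~\ref{thm:main}, let $E$ be any torsion-free sheaf of rank $r\geq1$, and let $\varepsilon>0$. There is a constant $c$ with the following property. If $d\geq c\,(k+1)$, $R=R^k(E\otimes L^d)$ and $0\leq\rho\leq\rk R$ is an integer, then
\[
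\left|\ \frac{\max\{\deg F \mid F\subseteq R,\ \rk F=\rho\}}{\deg R}-\frac1r\,\psi\Big(\frac{r\rho}{\rk R}\Big)\right|\leq\varepsilon .
\]
\end{theorem}

For instance, if $E$ is a line bundle, a subsheaf with a fraction $\theta$ of the rank carries at least a fraction $\theta^{1/n}-\varepsilon$ of the (negative) degree of $R$.

Both theorems are proved as follows. We restrict a subsheaf $F\subseteq R$ to a general complete intersection curve $C$, an idea going back to Camere \cite{Ca} and to \cite{ELM}. We then filter it by orders of vanishing along a flag ending at $C$, as in the construction of Okounkov bodies \cite{LM}. Moving the flag shows that the graded pieces are mapped into each other by multiplication of sections (Proposition~\ref{prop:array}). This gives estimates for their degrees that are uniform in $k$ (Proposition~\ref{prop:estimates}). Since $n\geq2$, these estimates leave room for error, so we never need the semistability of higher-order kernel bundles on $C$. The stability of $E$ enters only near the ranks where $\psi(\xi)=\xi$.

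\subsection*{Notation}
Our general reference on sheaves is \cite{HL}. From now on, (semi)stable means slope (semi)stable. We write $E(j):=E\otimes L^j$, $\deg F:=(c_1(F)\cdot L^{n-1})$ and $\mu(F):=\deg F/\rk F$. The fibre of $F$ at a point $x$ is denoted by $F|_x$. For $\alpha,\beta\in\NN^{n-1}$, we put $|\alpha|:=\sum\alpha_i$, and $\alpha\leq\beta$ means that $\alpha_i\leq\beta_i$ for all $i$.

\section{Stability of higher-order syzygy bundles}
Let $r=\rk E$. To prove either theorem, we may replace $L$ by a power $L^a$, and $E$ by each of the sheaves $E\otimes L^b$ with $0\leq b<a$. So we assume that $L$ is the square of a very ample line bundle, and that
\[
e:=(L^n)\geq\max\{100,\ r+1\}.
\]
Let $g$ be the genus of a smooth complete intersection of $n-1$ divisors in $|L|$. We fix a filtration
\[
0=E_0\subset E_1\subset\dots\subset E_r=E
\]
whose quotients $N_i:=E_i/E_{i-1}$ are torsion-free of rank one, and we put $\nu_i:=\deg N_i-\mu(E)$. The open set $X^\circ$ where all the $N_i$ are locally free has complement of codimension at least two. Finally, we fix $d_0$ such that, for $j\geq d_0-n$, the sheaves $E_i(j)$ and $N_i(j)$ are globally generated without higher cohomology, and $\deg N_i(j)\geq 2g$.

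Set
\[
t:=\frac{k+1}{d},\qquad S:=\binom{n+k}{n},\qquad \Lambda:=\frac{d^{n-1}}{(n-1)!}.
\]
Note that $1/d\leq t$ and $S\leq(k+1)^n=t^nd^n$. \emph{We always assume that $t$ is sufficiently small.} This threshold, and all constants, including those implicit in $O(\cdot)$, depend only on $X$, $L$ and the filtered sheaf $E$. Likewise, $o(1)$ denotes a quantity bounded in absolute value by a function of $t$ that depends only on these data and tends to $0$ with $t$.

Let $R:=R^k(E(d))$. Since $d\geq d_0+k$, the evaluation map in \eqref{eqn:R} for $E(d)$ is surjective on $X^\circ$. There $P^k(E(d))$ is filtered by the bundles $\Sym^j\Omega_X\otimes E(d)$, with $j\leq k$. Hence
\begin{equation}\label{eqn:numerics}
\rk R=h^0(X,E(d))-rS=(r+o(1))\,\frac{de\Lambda}{n},\qquad \deg R=-(r+o(1))\,deS .
\end{equation}

\subsection{Two lemmas on curves}
Let $C$ be a smooth projective curve of genus $g$. Let $p_1,p_2\colon C\times C\to C$ be the projections and $\Delta$ the diagonal. For an effective divisor $\Gamma$ on $C\times C$, denote by $v(\Gamma)$ and $h(\Gamma)$ its degrees on the fibres of $p_1$ and $p_2$, respectively. For a vector bundle $M$ on $C$, put
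\[
M[\Gamma]:=p_{1*}\big(p_2^*M(-\Gamma)\big)\subseteq H^0(C,M)\otimes\cO_C .
\]
Thus $M[m\Delta]=R^{m-1}(M)$ for $m\geq1$. If $M$ is a line bundle with $\deg M-m>2g-2$, then
\begin{equation}\label{eqn:degcurve}
\deg M[m\Delta]=-\sum_{l=0}^{m-1}\deg(M\otimes\omega_C^l).
\end{equation}

\begin{lemma}\label{lem:slopes}
Let $M$ be a line bundle on $C$.
\begin{enumerate}[\rm (a)]
\item Every subsheaf $G\subseteq M[\Gamma]$ satisfies $\deg G\leq -h(\Gamma)\rk G$.
\item If $b\geq 2g+2$ is an integer and $\deg M\geq (m+1)b$, then every quotient $Q$ of $M[m\Delta]$ satisfies $\deg Q\geq-\frac{b}{b-g}\,m\rk Q$.
\item $(\Gamma\cdot\Delta)\leq 2v(\Gamma)+(2g+2)h(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For general $z\in C$, restriction to $C\times\{z\}$ maps $M[\Gamma]$ to a line bundle of degree $-h(\Gamma)$. The evaluations at such points span $H^0(M)^\vee$. So we can choose $\rk G$ of them for which $G$ injects into the direct sum of the corresponding line bundles.

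(b) Let $N$ be a line bundle of degree $b$. The bundle $M_N=N[\Delta]$ is semistable of slope $-b/(b-g)$ by \cite[Proposition~3.2]{EL}. Hence $\Sym^mM_N$ is semistable as well. Recall that the multiplication map of global sections of two line bundles of degree at least $2g+1$ is surjective \cite[Theorem~6]{Mu}. Therefore
\[
\Sym^mM_N\otimes H^0(M\otimes N^{-m})\to M[m\Delta]
\]
is surjective on each fibre, and (b) follows.

(c) We argue as in \cite{FM}. Take $b=2g+2$, so that $\mu(M_N)\geq-2$. The line bundle $p_2^*N(-\Delta)$ is a quotient of $p_1^*M_N$. On the normalization of a component $\Gamma_0$ of $\Gamma$, the latter is semistable of slope at least $-2v(\Gamma_0)$. Thus $b\,h(\Gamma_0)-(\Gamma_0\cdot\Delta)\geq-2v(\Gamma_0)$.
\end{proof}

The second lemma concerns products of spaces of sections. Its first part is a version of the classical Hopf lemma.

\begin{lemma}\label{lem:products}
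Let $M$ be a line bundle on $C$ with $\deg M\geq 2g$.
\begin{enumerate}[\rm (a)]
\item If a space $W$ of sections of a vector bundle generates a subsheaf of rank $\rho$, then
\[
\dim \big(H^0(M)\cdot W\big)\geq\dim W+\rho\,(\deg M-g).
\]
\item Let $N$ be a line bundle, and let $W\subseteq H^0(N)$ be a subspace of codimension $q$ with base divisor $D$. If $\dim W\geq g+2$ and $\deg M\geq 2g+q$, then $\deg D\leq q$ and
\[
H^0(M)\cdot W=H^0(M\otimes N(-D)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $w_1,\dots,w_\rho\in W$ generically independent. As $M$ is globally generated, there is $0\neq u\in H^0(M)$ whose divisor $Z$ avoids the points where they are dependent. The subspace $uW$ restricts to zero on $Z$, while $\sum_iH^0(M)\,w_i$ restricts to a space of dimension $\rho\,(h^0(M)-1)$.

(b) Put $N'=N(-D)$. Both $N$ and $N'$ have more than $g$ independent sections, so they are non-special, and $\deg D\leq q$. Green's $H^0$-lemma \cite[Theorem~4.e.1]{Gr} states that, for a base point free subspace $W\subseteq H^0(N')$, the map $W\otimes H^0(M)\to H^0(N'\otimes M)$ is surjective provided that
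\[
h^1(M\otimes N'^{\,\vee})\leq\dim W-2 .
\]
If $\deg N'\leq\deg M$, the left-hand side is at most $g$. Otherwise it equals
\[
\deg N'-\deg M+g-1\leq\deg N'-g-q-1\leq\dim W-2.\qedhere
\]
\end{proof}

\subsection{Restriction to a general flag}
From now on, $C$ is a smooth complete intersection of $n-1$ divisors in $|L|$. For $\beta\in\NN^{n-1}$ put
\[
m_\beta:=\max\{k+1-|\beta|,\,0\},\qquad\text{so that}\qquad\sum_\beta m_\beta=S .
\]

\begin{definition}
Let $M$ be a vector bundle on $C$. An \emph{array} in $M$ is a collection $G$ of subsheaves
\[
G_\beta\subseteq M(d-|\beta|)[m_\beta\Delta],\qquad\beta\in\NN^{n-1},
\]
such that, whenever $\alpha\leq\beta$:
\begin{enumerate}[\rm (i)]
\item $\rk G_\alpha\geq\rk G_\beta$;
\item if $j:=|\beta|-|\alpha|\geq e$, then for general $x\in C$ we have
\begin{equation}\label{eqn:mult}
H^0(C,L^j(-jx))\cdot G_\beta|_x\subseteq G_\alpha|_x
\end{equation}
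inside $H^0(C,M(d-|\alpha|))$.
\end{enumerate}
We put $\rk G:=\sum\rk G_\beta$ and $\deg G:=\sum\deg G_\beta$. Both sums are finite.
\end{definition}

Let $\cD:=\{\beta\mid|\beta|\leq d-d_0\}$, a set with $(1+o(1))\Lambda$ elements, and let
\[
\chi_\beta:=\mu(E)+(d-|\beta|)e-m_\beta+1-g .
\]
Assume $C\subset X^\circ$. For $\beta\in\cD$ we have $\chi_\beta>g$ and, by Riemann--Roch,
\[
\rk N_i|_C(d-|\beta|)[m_\beta\Delta]=\chi_\beta+\nu_i,\qquad \rk E|_C(d-|\beta|)[m_\beta\Delta]=r\chi_\beta .
\]
For $\beta\notin\cD$, the numbers $h^0(C,N_i(d-|\beta|))$ are bounded, and only $O(d^{n-2})$ of them are non-zero. So
\begin{equation}\label{eqn:boundary}
\sum_{\beta\notin\cD}h^0(C,E(d-|\beta|))=O(d^{n-2})=o(\Lambda).
\end{equation}

\begin{proposition}\label{prop:array}
Let $F\subseteq R$ be a saturated subsheaf and let $C$ be general. There is an array $(F_\beta)$ in $E|_C$ with the same rank and degree as $F$. The filtration of $E$ induces on each $F_\beta$ a filtration with quotients $G^1_\beta,\dots,G^r_\beta$, and $G^i:=(G^i_\beta)$ is an array in $N_i|_C$. Moreover,
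\begin{equation}\label{eqn:corank}
\rk R=\sum_{\beta\in\cD}r\chi_\beta+o(\Lambda),\qquad
\rk R-\rk F\geq\sum_{\beta\in\cD}(r\chi_\beta-\rk F_\beta).
\end{equation}
\end{proposition}

The second step of the proof is an infinitesimal form of Galligo's theorem that generic initial ideals are Borel-fixed. Differentiation arguments of this kind appear in \cite{FS}; see also \cite[Lemma~2.3]{Mo}.

\begin{proof}
\emph{Step 1: the construction.} Choose general sections $s_1,\dots,s_{n-1}\in H^0(X,L)$, and let $X_i=\{s_1=\dots=s_i=0\}$ and $C=X_{n-1}$. The $X_i$ are smooth and connected, the sheaves $E|_{X_i}$ are torsion-free, and $C$ is contained in $X^\circ$ and in the locus where $R/F$ is locally free.

For a subspace $W\subseteq V:=H^0(X,E(d))$, put
\[
W_j:=\{f|_{X_1}\mid f\in H^0(X,E(d-j)),\ s_1^jf\in W\}\subseteq H^0(X_1,E(d-j)).
\]
These are the graded pieces of the filtration of $W$ by divisibility by $s_1$. We repeat the construction on each $W_j$ with $s_2$, and so on. We obtain a finite filtration of $V$, indexed by $\NN^{n-1}$ in lexicographic order, such that the induced filtration on any $W$ has graded pieces
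\[
W_\beta\subseteq V_\beta\subseteq H^0(C,E(d-|\beta|)).
\]

Let $F_\beta\subseteq V_\beta\otimes\cO_C$ be the graded pieces of the induced filtration on $F|_C\subseteq V\otimes\cO_C$. Their ranks add up to $\rk F$ and their degrees to $\deg F$. For general $x\in C$ we have $F_\beta|_x=W_\beta$, where $W=F|_x$. The sections in $W$ have multiplicity at least $k+1$ at $x$. Division by $s_i$ lowers the multiplicity by one, and restriction does not lower it. So the sections in $W_\beta$ vanish to order at least $m_\beta$ at $x$, that is, $F_\beta\subseteq E|_C(d-|\beta|)[m_\beta\Delta]$.

\emph{Step 2: moving the flag.} The tuples $(x,s_1,\dots,s_{n-1})$ with all $s_i(x)=0$ form an irreducible variety. To pick a general one, we may equally well choose first a general point $x\in X$, and then successively general sections $s_i\in H_x:=H^0(X,L\otimes\fm_x)$. Note that $W=F|_x$ does not depend on the $s_i$.

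Consider a graded piece $U\subseteq H^0(X_{i-1},E(d'))$ of $W$ obtained after $i-1$ steps. It does not depend on $s_i$. For $j\geq1$, the linear map
\[
H^0(X_{i-1},E(d'-j))\to H^0(X_{i-1},E(d'))/U,\qquad f\mapsto s^jf,
\]
has constant rank for $s\in H_x$ near the general element $s_i$. So, given $f$ with $s_i^jf\in U$ and $u\in H_x$, there is a holomorphic family $f_z$ with $f_0=f$ and $(s_i+zu)^jf_z\in U$ for small $z\in\mathbb C$. Differentiating at $z=0$, we get
\[
s_i^{j-1}\,(juf+s_if')\in U .
\]
Hence $uU_j\subseteq U_{j-1}$. Such an inclusion is inherited by the subsequent graded pieces. Writing $B\subseteq H^0(C,L(-x))$ for the image of $H_x$, we conclude that
\begin{equation}\label{eqn:B}
B^{|\beta|-|\alpha|}\cdot W_\beta\subseteq W_\alpha\qquad\text{for all }\alpha\leq\beta .
\end{equation}
In particular $\dim W_\alpha\geq\dim W_\beta$. As $L$ is the square of a very ample bundle, $B$ contains the product of a very ample linear system and a base point free one. So it embeds $C$ as a curve of degree $e-1$. By the regularity bound of \cite{GLP}, hypersurfaces of degree $j\geq e$ cut out a complete linear system on this curve, that is, $B^j=H^0(C,L^j(-jx))$. Thus $(F_\beta)$ is an array.

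Now let $G^i_\beta$ be the image of $F_\beta\cap\big(H^0(C,E_i(d-|\beta|))\otimes\cO_C\big)$ in $H^0(C,N_i(d-|\beta|))\otimes\cO_C$. The $E_i|_C$ are subbundles of $E|_C$, so the vanishing conditions at $x$ pass to the $G^i_\beta$, and so does \eqref{eqn:B}. Hence each $G^i$ is an array.

\emph{Step 3: the ranks.} By the Koszul complex, $H^0(X,E(j))\to H^0(C,E(j))$ is surjective for $j\geq d_0$. Multiplying by monomials in the $s_i$, we see that $V_\beta=H^0(C,E(d-|\beta|))$ for $\beta\in\cD$, so that $\dim V_\beta-rm_\beta=r\chi_\beta$. Therefore
\[
\rk R=\dim V-rS=\sum_{\beta\in\cD}r\chi_\beta+\sum_{\beta\notin\cD}\dim V_\beta .
\]
Together with \eqref{eqn:boundary} and $\rk F_\beta\leq\dim V_\beta$, this gives \eqref{eqn:corank}.
\end{proof}

\subsection{The estimates in rank one}
Let $N$ be one of the line bundles $N_i|_C$. Put
\[
\delta(N):=\sum_{|\alpha|\leq k}\deg N(d-|\alpha|)[m_\alpha\Delta].
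\]
Since $\Omega_X|_C$ is an extension of $\omega_C$ by $(L^{-1})^{\oplus (n-1)}$, the bundle $P^k(E(d))|_C$ is filtered by the line bundles $N_i(d-|\alpha|)\otimes\omega_C^l$ with $|\alpha|+l\leq k$. By \eqref{eqn:degcurve}, the numbers $\delta(N_i|_C)$ add up to $\deg R$, and
\begin{equation}\label{eqn:delta}
\delta(N_i|_C)=\frac{\deg R}{r}-S\nu_i .
\end{equation}

Let $G$ be an array in $N$. In view of \eqref{eqn:numerics}, we normalize its rank and degree by setting
\[
\theta(G):=\frac{n\rk G}{de\Lambda},\qquad\phi(G):=\frac{-\deg G}{deS}.
\]
Let $q_\beta(G)$ be the corank of $G_\beta$ in $N(d-|\beta|)[m_\beta\Delta]$. The ranks of these ambient bundles add up to $(1+o(1))de\Lambda/n$, so
\begin{equation}\label{eqn:sumq}
0\leq\sum_\beta q_\beta(G)=(1-\theta(G)+o(1))\,\frac{de\Lambda}{n}.
\end{equation}
Finally, let $\bar q(G)$ be the average of the $q_\beta(G)$ over the set
\[
T:=\Big\{\beta\ \Big|\ \beta_j\geq k\text{ for all }j,\quad\frac{d}{4n}\leq|\beta|\leq d-\frac{d}{4n}\Big\}\subseteq\cD .
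\]
As $(1-\frac1{4n})^{n-1}-(\frac1{4n})^{n-1}\geq\frac34$, we have
\begin{equation}\label{eqn:T}
|T|\geq\big(\tfrac34-o(1)\big)\Lambda .
\end{equation}

\begin{proposition}\label{prop:estimates}
Every array $G$ in $N$ satisfies the following.
\begin{enumerate}[\rm (a)]
\item $\phi(G)\geq(1-\frac1e)\,\theta(G)^{1/n}-o(1)$.
\item If $\theta(G)\leq\frac78$, then $\phi(G)\geq\frac{21}{20}\,\theta(G)$.
\item If $\theta(G)\geq\frac78$, then $\deg G\leq\delta(N)+(1+o(1))\,S\,\bar q(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We drop $G$ from the notation, and write $r_\beta:=\rk G_\beta$ and $w:=\min_{|\alpha|\leq k}r_\alpha$. Lemma~\ref{lem:slopes}(a) gives $\deg G_\beta\leq-m_\beta r_\beta\leq0$ for every $\beta$. Hence
\begin{equation}\label{eqn:basic}
-\deg G\geq\sum_{|\alpha|\leq k}m_\alpha r_\alpha,\qquad\text{and so}\qquad\phi\geq\frac{w}{de}.
\end{equation}
Suppose that $r_\beta>0$ and that all coordinates of $\beta$ are at least $k+e+2g$. Applying \eqref{eqn:mult} and Lemma~\ref{lem:products}(a) to an index $\alpha$ with $|\alpha|\leq k$ and $r_\alpha=w$, we get
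\begin{equation}\label{eqn:growth}
w\geq r_\beta+(|\beta|-k)(e-1)-g .
\end{equation}

(a) The indices with some coordinate less than $k+e+2g$ contribute $O((k+1)d^{n-1})=o(d^n)$ to $\rk G$. For the other indices, \eqref{eqn:growth} gives $r_\beta\leq\max\{0,\ w-(e-1)|\beta|+o(d)\}$. Summing over $\beta$, and using $w=O(d)$, we obtain
\[
\rk G\leq\frac{w^n}{n!\,(e-1)^{n-1}}+o(d^n),\qquad\text{hence}\qquad\theta\leq\Big(\frac{w}{d(e-1)}\Big)^n+o(1).
\]
Now (a) follows from \eqref{eqn:basic}.

(b) Let $\sigma:=1/(n!\,(8n)^n)$. Since $e\geq100$, $n\geq2$ and $\theta\leq\frac78$, we have
\[
(1-\tfrac1e)\,\theta^{1/n}\geq0.99\sqrt{8/7}\ \theta\geq1.058\,\theta .
\]
So (b) follows from (a) if $\theta\geq\sigma/4$. Assume $\theta<\sigma/4$. If $r_\beta>0$ for some $\beta$ whose coordinates are all at least $\sigma d$, then \eqref{eqn:growth} gives $w\geq\sigma de/2$, and $\phi\geq\sigma/2\geq2\theta$.

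In the remaining case, every $\beta$ with $r_\beta>0$ has some coordinate $\beta_i<\sigma d$, and all its coordinates are less than $2d$. Choose such an $i$, and associate with $\beta$ the index $\alpha$ given by
\[
\alpha_i=\Big\lfloor\frac{t\beta_i}{2n\sigma}\Big\rfloor,\qquad\alpha_j=\Big\lfloor\frac{t\beta_j}{4n}\Big\rfloor\quad(j\neq i).
\]
We may assume $t\leq\sigma$. Then $\alpha\leq\beta$, so $r_\alpha\geq r_\beta$. Every coordinate of $\alpha$ is less than $(k+1)/2n$, so $m_\alpha\geq(k+1)/2$. A given $\alpha$ comes from at most
\[
(n-1)\Big(\frac{2n\sigma}{t}+1\Big)\Big(\frac{4n}{t}+1\Big)^{n-2}\leq n\sigma\Big(\frac{8n}{t}\Big)^{n-1}
\]
indices $\beta$. By \eqref{eqn:basic},
\[
\rk G\leq n\sigma\Big(\frac{8n}{t}\Big)^{n-1}\frac{2}{k+1}\,(-\deg G).
\]
As $S\leq(k+1)^n$, this yields $\theta\leq2n\cdot n!\,(8n)^{n-1}\sigma\phi=\phi/4$.

(c) We may assume that $\deg G\geq\delta(N)$, so that $-\deg G=O(dS)=O(t^nd^{n+1})$. Since all the $G_\beta$ have non-positive degree, only $O(t^{n-1}d^{n-1})=o(\Lambda)$ of them have degree less than $-td^2$. So we can fix $\beta\in T$ such that
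\[
\deg G_\beta\geq-td^2\qquad\text{and}\qquad q_\beta\leq(1+o(1))\,\bar q .
\]
By \eqref{eqn:sumq} and \eqref{eqn:T}, we have $\bar q\leq(\frac16+o(1))\,de/n$. Since $d-|\beta|\geq d/4n$, it follows that
\[
q_\beta\leq\frac{de}{5n},\qquad r_\beta\geq\frac{de}{4n}-\frac{de}{5n}-O(1)\geq\frac{de}{21n}.
\]

Let $\Gamma$ be the largest effective divisor on $C\times C$ such that $G_\beta\subseteq N(d-|\beta|)[\Gamma]$. For general $x$, its restriction $\Gamma_x$ to $\{x\}\times C$ is the base divisor of $G_\beta|_x$. Fix $\alpha$ with $|\alpha|\leq k$, and put
\[
M=N(d-|\alpha|),\qquad m=m_\alpha,\qquad j=|\beta|-|\alpha| .
\]
Then $\alpha\leq\beta$ and $\frac d{4n}-k\leq j\leq d$. In particular $j\geq m$ and $j(e-1)\geq2g+q_\beta$. By Lemma~\ref{lem:products}(b) and \eqref{eqn:mult}, we have $v(\Gamma)\leq q_\beta\leq de/10$ and
\begin{equation}\label{eqn:contains}
H^0(C,M(-\Gamma_x-jx))\subseteq G_\alpha|_x\qquad\text{for general }x .
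\end{equation}
Moreover, $h(\Gamma)\leq td^2/r_\beta=o(d)$ by Lemma~\ref{lem:slopes}(a). Lemma~\ref{lem:slopes}(c) then gives
\[
(\Gamma\cdot\Delta)\leq\frac{de}{5}+o(d).
\]

Let $Q$ be the quotient of $M[m\Delta]/G_\alpha$ by its torsion, and let $Q'\subseteq Q$ be the image of $M[\Gamma+m\Delta]$. By \eqref{eqn:contains}, the subsheaf $M[\Gamma+j\Delta]$ maps to zero in $Q$. Since $\deg M-v(\Gamma)-j>2g-2$, the quotients
\[
M[\Gamma+l\Delta]\,/\,M[\Gamma+(l+1)\Delta],\qquad m\leq l<j,
\]
are the line bundles $M\otimes\omega_C^l\otimes\cO(-\Gamma)|_\Delta$. Their degrees are at least $de-2d-de/5-o(d)>0$. Thus $Q'$ is filtered by quotients of line bundles of positive degree, and $\deg Q'\geq0$.

On the other hand, $Q/Q'$ is a quotient of $M[m\Delta]$ of rank at most $v(\Gamma)\leq q_\beta$. We apply Lemma~\ref{lem:slopes}(b) with $b=\lfloor\deg M/(m+1)\rfloor$, which tends to infinity as $t\to0$, and get $\deg (Q/Q')\geq-(1+o(1))\,mq_\beta$. Therefore
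\[
\deg G_\alpha\leq\deg M[m\Delta]-\deg Q\leq\deg M[m\Delta]+(1+o(1))\,m_\alpha\,\bar q .
\]
Summing over $|\alpha|\leq k$, and recalling that the other terms of $\deg G$ are non-positive, we obtain (c).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:profile}}
We may assume $1/e<\varepsilon/2$. Put $\xi=r\rho/\rk R$.

Let $F\subseteq R$ have rank $\rho$. To bound its degree from above we may assume that it is saturated. Let $G^1,\dots,G^r$ be the arrays of Proposition~\ref{prop:array}, and let $\theta_i=\theta(G^i)$. Then $0\leq\theta_i\leq1+o(1)$ and $\sum\theta_i=\xi+o(1)$. On the polytope $\{\theta\in[0,1]^r\mid\sum\theta_i=\xi\}$, the concave function $\sum\theta_i^{1/n}$ attains its minimum at a vertex, where it equals $\psi(\xi)$. By Proposition~\ref{prop:estimates}(a) and uniform continuity,
\[
\frac{\deg F}{\deg R}=\frac{1+o(1)}{r}\sum_i\phi(G^i)\geq\Big(1-\frac1e\Big)\frac{\psi(\xi)}{r}-o(1)\geq\frac{\psi(\xi)}{r}-\varepsilon .
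\]

For the opposite inequality, note that a non-zero subsheaf of a trivial bundle has a non-zero map to $\cO_X$. The kernel has rank one less, and its degree is not smaller. So it is enough to find $F\subseteq R$ with $\rk F\geq\rho$ and $\deg F/\deg R\leq\psi(\xi)/r+\varepsilon$. Fix $\eta>0$ such that $\psi$ varies by less than $\varepsilon/2$ on intervals of length $\eta$. If $\xi+\eta\geq r$, we take $F=R$. Otherwise, write $\xi+\eta=i+\theta$ with $i\in\NN$ and $0\leq\theta<1$, and put
\[
d'=\max\{\lceil\theta^{1/n}d\rceil,\ k+d_0\}\leq d .
\]
A non-zero section of $L^{d-d'}$ embeds $N_{i+1}(d')$ in $N_{i+1}(d)$. Its preimage $E'\subseteq E_{i+1}(d)$ is an extension
\[
0\to E_i(d)\to E'\to N_{i+1}(d')\to0 ,
\]
which is exact on global sections. Hence the sections of $E'$ separate $k$-jets on $X^\circ$. As in \eqref{eqn:numerics}, the subsheaf $F=R^k(E')\subseteq R$ has
\[
\rk F=(\xi+\eta+o(1))\frac{de\Lambda}{n}\geq\rho,\qquad\deg F=-(\psi(\xi+\eta)+o(1))\,deS ,
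\]
as required.
\qed

\subsection{Proof of Theorem~\ref{thm:main}}
By the Mehta--Ramanathan theorem \cite[Theorem~4.3]{MR}, for $a$ large and divisible, $E$ restricts to a stable bundle on a general complete intersection of $n-1$ divisors in $|L^a|$. So, in the initial reduction, we may also arrange that $E|_C$ is stable for general $C$. By \eqref{eqn:numerics} and \eqref{eqn:T},
\begin{equation}\label{eqn:lambda}
\lambda:=-\mu(R)=(n+o(1))\frac{S}{\Lambda},\qquad\lambda\,|T|\geq\big(\tfrac32-o(1)\big)S .
\end{equation}

Suppose that $F\subset R$ is a saturated subsheaf with $0<\rk F<\rk R$ and $\mu(F)\geq\mu(R)$. Take the arrays $(F_\beta)$ and $G^1,\dots,G^r$ of Proposition~\ref{prop:array}, and put
\[
\epsilon_i:=-\deg G^i-\lambda\rk G^i=deS\,\big(\phi(G^i)-(1+o(1))\,\theta(G^i)\big).
\]
Our assumption says that
\begin{equation}\label{eqn:destab}
\epsilon_1+\dots+\epsilon_r\leq0 .
\end{equation}
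Let $I=\{i\mid\theta(G^i)>\frac78\}$ and $\rho=|I|$. By Proposition~\ref{prop:estimates}(b),
\begin{equation}\label{eqn:small}
\epsilon_i\geq-\tfrac1{25}\deg G^i\geq0\qquad\text{for }i\notin I .
\end{equation}
Write $q_\beta=\sum_{i\in I}q_\beta(G^i)$, and let $\bar q$ be the average of the $q_\beta$ over $T$. We distinguish three cases.

\emph{Case $\rho=0$.} By \eqref{eqn:destab} and \eqref{eqn:small}, all the $G^i$ have degree zero. By Proposition~\ref{prop:estimates}(b) they have rank zero, which contradicts $F\neq0$.

\emph{Case $\rho=r$.} By \eqref{eqn:corank}, we have $|T|\,\bar q\leq\rk R-\rk F$. Proposition~\ref{prop:estimates}(c) and \eqref{eqn:lambda} give
\[
\deg F-\deg R\leq(1+o(1))\,S\bar q\leq\big(\tfrac23+o(1)\big)\,\lambda\,(\rk R-\rk F).
\]
But $\mu(F)\geq\mu(R)$ means that $\deg F-\deg R\geq\lambda\,(\rk R-\rk F)>0$, a contradiction.

\emph{Case $0<\rho<r$.} Put $\nu=\sum_{i\in I}\nu_i$, $y_\beta=q_\beta-\nu$ and $\bar y=\bar q-\nu$. The numbers $y_\beta$ lie in $\frac1r\mathbb Z$, they are bounded below by a constant, and
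\begin{equation}\label{eqn:y}
\sum_{i\in I}\rk G^i_\beta=\rho\chi_\beta-y_\beta\qquad\text{for }\beta\in\cD .
\end{equation}
From \eqref{eqn:boundary} and \eqref{eqn:corank}, and from Proposition~\ref{prop:estimates}(c) and \eqref{eqn:delta}, we get respectively
\begin{align*}
\sum_{i\in I}\rk G^i&=\frac\rho r\rk R-\sum_{\beta\in\cD}y_\beta+o(\Lambda),\\
\sum_{i\in I}\deg G^i&\leq\frac\rho r\deg R+(1+o(1))\,S\bar y+o(S).
\end{align*}
Since $\deg R+\lambda\rk R=0$, these combine to
\begin{equation}\label{eqn:key}
\sum_{i\in I}\epsilon_i\geq\kappa\,S\bar y+\lambda\sum_{\beta\in\cD\setminus T}y_\beta-o(S),
\end{equation}
where $\kappa=\lambda|T|/S-1-o(1)$. By \eqref{eqn:lambda}, we have $\frac13\leq\kappa\leq n$.

As the $y_\beta$ are bounded below, the right-hand side of \eqref{eqn:key} is at least $-O(S)$. Then \eqref{eqn:destab}, \eqref{eqn:small} and \eqref{eqn:basic} show that
\[
\sum_{|\alpha|\leq k}m_\alpha\sum_{i\notin I}\rk G^i_\alpha=O(S).
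\]
Since $\sum m_\alpha=S$, we can fix $\alpha$ with $|\alpha|\leq k$ for which the inner sum is $O(1)$. For this index,
\begin{equation}\label{eqn:alpha}
\rk F_\alpha\leq\rho\chi_\alpha+O(1).
\end{equation}

We claim that there is a constant $c_1$ such that
\begin{equation}\label{eqn:claim}
\rk F_\beta<\rho\chi_\beta\qquad\text{for all }\beta\in\cD\text{ with }\beta\geq\alpha\text{ and }|\beta|\geq k+c_1 .
\end{equation}
Let $\beta\in\cD$ satisfy $\beta\geq\alpha$ and $|\beta|\geq k+e+2g$, so that $m_\beta=0$. First, every subsheaf $A\subset E|_C(d-|\beta|)$ with $0<\rk A<r$ satisfies
\[
h^0(C,A)<\chi_\beta\rk A .
\]
If $H^1(C,A)=0$, this follows from Riemann--Roch and the stability of $E|_C$. Otherwise there is a non-zero map $A\to\omega_C$. By induction on the rank, applied to its kernel, $h^0(C,A)\leq g+\chi_\beta(\rk A-1)$, and we conclude because $\chi_\beta>g$.

Suppose now that $\rk F_\beta\geq\rho\chi_\beta$. By what we have just seen, for general $x$ the space $F_\beta|_x$ generates a subsheaf of rank at least $\rho+1$. With $j=|\beta|-|\alpha|$, Lemma~\ref{lem:products}(a) and \eqref{eqn:mult} give
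\[
\rk F_\alpha\geq\rho\chi_\beta+(\rho+1)\big(j(e-1)-g\big).
\]
Since $\chi_\alpha\leq\chi_\beta+je$, comparison with \eqref{eqn:alpha} yields $j\,(e-1-\rho)\leq O(1)$. But $e-1-\rho\geq1$, so $j$ is bounded by a constant. This proves \eqref{eqn:claim}.

By \eqref{eqn:y}, every index as in \eqref{eqn:claim} has $y_\beta>0$, hence $y_\beta\geq1/r$. These indices include all of $T$, and all but $o(\Lambda)$ elements of $\cD$. Going back to \eqref{eqn:key} and \eqref{eqn:small}, we find
\[
\epsilon_1+\dots+\epsilon_r\geq\frac{S}{3r}-o(S)>0 ,
\]
which contradicts \eqref{eqn:destab}.

Hence $R$ is stable as soon as $t=(k+1)/d$ is smaller than a positive constant depending only on $(X,L,E)$.
\qed

\end{document}
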